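\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\cI{{\mathcal I}}
\def\ee{{\mathbf e}}
\def\av{\mathop{\rm av}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\begin{document}

\title{On the observability of Li-Yorke chaos near wild attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05, Secondary: 37A40, 37B05, 37C70}
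\keywords{Li-Yorke pair, Li-Yorke tuple, distal pair, wild attractor, cutting times, eigenvalue, weak mixing}

\begin{abstract}
We determine the behavior of Lebesgue typical pairs and tuples for Fibonacci-like unimodal maps of large critical order. If the wild attractor has infinitely many continuous eigenvalues, then almost every pair is distal. Otherwise its basin splits into finitely many cyclic classes, and almost every tuple accumulates on every configuration that these classes allow. Hence almost every pair is Li-Yorke exactly when the attractor is topologically weakly mixing, and this can be read off from the cutting times.

Weak mixing of the invariant measure is not the right condition: we give a polynomial counterexample to this expectation of Bruin and Jim\'enez L\'opez. For arbitrary $C^2$ multimodal maps with non-flat critical points, we show that outside the periodic basins Li-Yorke chaos is observable unless Lebesgue measure has infinitely many eigenvalues.
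\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An interval map with an orbit of period three has uncountably many pairs of orbits that keep approaching and separating \cite{LY}. Whether two initial points chosen at random behave in this way is a different question. It concerns the product Lebesgue measure $\lambda_q$ of the following sets of tuples.

\begin{definition}
Let $f:I\to I$ be continuous and $q\geq2$. A tuple $(x_1,\dots,x_q)$ is \emph{proximal} if $\liminf_t\max_{i,j}|f^t(x_i)-f^t(x_j)|=0$. It is \emph{Li-Yorke} if in addition $\limsup_t\min_{i\neq j}|f^t(x_i)-f^t(x_j)|>0$. A pair that is not proximal is \emph{distal}.
\end{definition}

For pairs, and for $C^3$ multimodal maps with non-flat critical points, Bruin and Jim\'enez L\'opez \cite{BJ} answered this question in all cases but one. The basins of periodic and solenoidal attractors contain no Li-Yorke pairs. For a topologically mixing map without Cantor attractors, almost every pair is Li-Yorke.

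The remaining case is that of a \emph{wild attractor}: a minimal Cantor set $\A$, not a solenoid, which attracts a meagre set of positive measure \cite{BKNS,Br2}. (For recent work on such attractors see \cite{AC,Ji}.) Here \cite[Theorem E]{BJ} lists four alternatives for pairs in the basin:
\begin{itemize}
\item[(a)] almost every pair is distal, and $\A$ is an adding machine;
\item[(b)] almost every pair is distal, and $\A$ is not an adding machine;
\item[(c)] almost every pair is Li-Yorke;
\item[(d)] distal pairs and Li-Yorke pairs both have positive measure.
\end{itemize}
Each alternative is shown to occur, but no criterion decides between them. The authors expect (c) to correspond to weak mixing of the invariant probability measure on $\A$ \cite[end of Section 6]{BJ}.

We give the criterion for the Fibonacci-like maps, in which wild attractors were constructed by Bruin \cite{Br2}. Their cutting times satisfy $S_k=S_{k-1}+S_{Q(k)}$, where $Q$ is eventually non-decreasing and $k-Q(k)\leq B$. (Precise definitions are in Section~\ref{sec:prelim}.) By \cite{Br2}, such a map has a wild attractor ``with positive drift'' as soon as its critical order is large in terms of $B$. Write $\T=\R/\Z$, let $\|\cdot\|$ be the distance to $0$ in a torus, and set
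\[
\cE=\Big\{\rho\in\T:\ \sum_k\|\rho S_k\|<\infty\Big\}.
\]

\begin{maintheorem}\label{thm:A}
Let $f$ be a Fibonacci-like map with bound $B$ and critical order $\ell>2B$, having a wild attractor $\A$ with positive drift. Then $\cE$ is the group of continuous eigenvalues of $(\A,f)$, and the following holds.
\begin{itemize}
\item[(i)] If $\cE$ is infinite, then $\lambda_2$-a.e.\ pair is distal.
\item[(ii)] If $\cE$ has $N<\infty$ elements, then $\A$ is the disjoint union of cyclically permuted compact sets $\A_j$, $j\in\Z/N\Z$. Its basin is the disjoint union of the classes $\B_j=\{x:\dist(f^t(x),\A_{j+t})\to0\}$. For every $q\geq2$, the $\omega$-limit set of $\lambda_q$-a.e.\ tuple in $\B_{j_1}\times\dots\times\B_{j_q}$ is
\[
\bigcup_{t\in\Z/N\Z}\A_{j_1+t}\times\dots\times\A_{j_q+t}.
\]
\end{itemize}
\end{maintheorem}

A minimal system is topologically weakly mixing when it has no continuous eigenvalue other than $0$. Thus (c) holds if and only if $\A$ is topologically weakly mixing. In case (d), a typical pair is Li-Yorke precisely when its points lie in the same class. The answer depends only on the combinatorics of $f$.

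Part (ii) also shows that typical tuples of any length within one class are Li-Yorke. This is not a formal consequence of the statement for pairs: Bruin and Oprocha \cite{BO} found Manneville-Pomeau maps whose typical pairs are Li-Yorke while their typical triples are not.

\begin{corollary}\label{cor:d}
Let $Q(k)=\max\{k-d,0\}$ with $d\geq2$, and let the critical order be large enough. If $d\leq4$, then almost every pair is distal. If $d\geq5$, then for every $q$ almost every $q$-tuple has $\omega$-limit set $\A^q$, and so is Li-Yorke.
\end{corollary}

The cases $d\leq4$ are in \cite{BJ}. So is the statement for pairs when $d=5$, which is deduced there from the exactness of Lebesgue measure proved by Bruin and Hawkins \cite{BH}. Theorem~\ref{thm:A} needs neither exactness nor weak mixing of the invariant measure. In fact the expectation quoted above is false.

\begin{maintheorem}\label{thm:B}
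There is a unimodal polynomial with a wild attractor $\A$ such that $\lambda_2$-a.e.\ pair is Li-Yorke, but the invariant probability measure on $\A$ is not weakly mixing. It has the golden mean rotation as a factor.
\end{maintheorem}

We do not obtain a necessary and sufficient condition for unbounded combinatorics, or for multimodal maps. One implication, however, holds in general. Let $C^2_{\rm nf}(I)$ be the class of $C^2$ multimodal maps with non-flat critical points. By an \emph{ergodic component} we mean a set $X=f^{-1}(X)$ of positive Lebesgue measure on which $f$ is ergodic. We call $\rho\in\T$ an \emph{eigenvalue} of $X$ if $h\circ f=e^{2\pi i\rho}h$ for some non-zero $h\in L^\infty(X)$.

\begin{maintheorem}\label{thm:C}
Let $f\in C^2_{\rm nf}(I)$, and let $X$ be an ergodic component without asymptotically periodic points. Suppose that $X$ has only $N<\infty$ eigenvalues. Then $X$ splits into $N$ cyclically permuted sets, within each of which almost every tuple is proximal and almost every pair is Li-Yorke. If $N=1$ and $X$ lies in the basin of a Cantor attractor $\A$, then almost every $q$-tuple in $X$ has $\omega$-limit set $\A^q$.
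\end{maintheorem}

So alternative (b) can only occur when the Lebesgue dynamics factors over a rotation of an infinite compact group. Theorem~\ref{thm:C} is a short consequence of a theorem of Jones and Lin \cite{JL}; see also \cite{ALW}. Theorem~\ref{thm:A}(i) uses the phase map of \cite{BKS,BH,BJ} with a sharper estimate.

The main work is in Theorem~\ref{thm:A}(ii). For linearly recurrent systems, continuous eigenvalues are governed by a summability condition and measurable ones by a square-summability condition \cite{CDHM,BDM}. An eigenvalue that is only measurable gives typical orbits different asymptotic phases, and keeps spectral arguments from bringing them together. We show that these phases can be compensated by choosing the time of observation, one digit after another. The rule for this choice is adapted from Blackwell's approachability strategy \cite{Bl}.

\section{Preliminaries}\label{sec:prelim}

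We write $\ee(x)=e^{2\pi ix}$, and $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$. Lebesgue measure $\lambda$ is normalized, and $\av_W$ denotes the average over $W$. The letter $C$ stands for constants that may change from line to line.

\subsection{Fibonacci-like maps}

Let $I=[-1,1]$ and $f(x)=\phi(|x|^\ell)$. Here $\phi$ is a decreasing $C^3$ diffeomorphism on a neighborhood of $[0,1]$ with non-positive Schwarzian derivative, $f(I)\subset I$, $f(\pm1)=-1$ and $f'(-1)>1$. The basic example is $f(x)=a-(1+a)|x|^\ell$. Put $c_t=f^t(0)$.

Let $1=S_0<S_1<\cdots$ be the cutting times and $Q$ the kneading map \cite{Br1}. We call $f$ \emph{Fibonacci-like with bound $B$} if it is non-renormalizable and
\[
Q(k)\leq Q(k+1),\qquad 2\leq k-Q(k)\leq B
\]
for all large $k$. Finitely many small indices only affect constants. For large $k$,
\begin{equation}\label{eq:growth}
2S_{k-B}\leq S_k\leq2S_{k-1}.
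\end{equation}
The critical point is recurrent and not periodic, $\A=\omega(0)$ is a minimal Cantor set, and $f$ has neither wandering intervals nor periodic attractors \cite{Br1,MS}.

Let $z_0>z_1>\cdots\to0$ be the closest precritical points. Thus $f^{S_k}(z_k)=0$, and no point of $(-z_k,z_k)$ is mapped to $0$ by $f^t$ with $0<t<S_{k+1}$. Put $\zeta_k=|c_{S_k}|$. The map $f^{S_k}$ is monotone on $(0,z_{k-1})$ and, up to a common sign, acts as
\begin{equation}\label{eq:images}
0\mapsto\zeta_k,\qquad z_{k+1}\mapsto z_{Q(k+1)},\qquad z_k\mapsto0,\qquad z_{k-1}\mapsto-\zeta_{Q(k)}.
\end{equation}
Moreover
\begin{equation}\label{eq:zeta}
z_{Q(k+1)}<\zeta_k<z_{Q(k+1)-1}.
\end{equation}
The non-Contraction Principle \cite[Section 2.2]{BJ} gives
\begin{equation}\label{eq:shadow}
\max\{|f^t(x)-c_t|:\ |x|\leq z_{k-1},\ 0\leq t\leq S_k\}\to0\qquad(k\to\infty).
\end{equation}

\subsection{The enumeration scale}

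Every integer $t\geq0$ has a greedy expansion $t=\sum_i\langle t\rangle_iS_i$ with digits in $\{0,1\}$. These expansions are characterized by the rule that a digit $1$ at $i$ forces zeros at all $j$ with $Q(i+1)\leq j<i$ \cite{BKS}. Put
\[
[t]_k=\sum_{i\geq k}\langle t\rangle_iS_i,\qquad\Lambda_k=\{t:[t]_k=t\}.
\]
Let $T\in\Lambda_k$ have its lowest digit at $i$, and put $j=\min\{k,Q(i+1)\}$ (or $j=k$ if $T=0$). By the rule, the next element of $\Lambda_k$ is $T+S_j$, and $k-B<j\leq k$. We call $[T,T+S_j)$ a \emph{tile of level $k$}. Furthermore,
\begin{equation}\label{eq:add}
\text{for $0\leq u<S_j$, the digits of $T+u$ are those of $T$ and those of $u$.}
\end{equation}
In particular \eqref{eq:add} applies to all $u<S_{k-B}$.

\begin{lemma}\label{lem:LR}
Let $k\geq m$ be large. Every subset of $\Lambda_m$ of diameter less than $S_k$ has a translate in $\Lambda_m\cap[0,S_{k+2B+1})$.
\end{lemma}

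\begin{proof}
Let $[T,T+S_j)$ be the tile of level $k+2B$ that contains the least element, and translate by $-T$. Elements of this tile stay in $\Lambda_m$ by \eqref{eq:add}. Any other element is $T+S_j+u$ with $u<S_k$. Then $u\in\Lambda_m$ and $S_j+u\in\Lambda_m$, again by \eqref{eq:add}, since $j>k+B$.
\end{proof}

\subsection{Distortion results}

From now on $\ell>2B$. The following bounds are of the kind found in \cite{KN,Br2}. We prove them in the appendix.

\begin{proposition}\label{prop:bounds}
There is $\eta>0$ such that for all large $k$:
\begin{itemize}
\item[(i)] $\eta\leq z_{k+1}/z_k\leq1-\eta$;
\item[(ii)] $(1+\eta)z_{Q(k+1)}\leq\zeta_k\leq(1-\eta)z_{Q(k+1)-1}$;
\item[(iii)] $(1+\eta)z_k<z_{k-1}$, and $|f^{S_k}(x)|\asymp|x-z_k|$ for $0\leq x\leq(1+\eta)z_k$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:digits}
If $t>0$ has its lowest digit at $i$, then $|c_t|\asymp z_i$.
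\end{lemma}

\begin{proof}
Write $t=T+S_i$. We show by induction on the number of digits that $|c_t|\leq\zeta_i$. If $T>0$ has its lowest digit at $i'$, then $i<Q(i'+1)$. Hence $|c_T|\leq\zeta_{i'}\leq(1-\eta)z_i$, after decreasing $\eta$ to cover small indices. Now apply $f^{S_i}$, and use \eqref{eq:images} and Proposition~\ref{prop:bounds}(iii).
\end{proof}

Let $V_n=(0,z_n)$. Let $\tau_n(x)$ be the first $t\geq0$ with $|f^t(x)|<z_n$, and put $Y_n(x)=|f^{\tau_n(x)}(x)|$. Under the hypotheses of Theorem~\ref{thm:A} these are defined a.e., and $\tau_n\to\infty$ a.e. On $\Delta_k=(z_{k+1},z_k)$ define $F=|f^{S_k}|$, so that $F(\Delta_k)=V_{Q(k+1)}$.

\begin{lemma}\label{lem:entry}
There are successively finer partitions $\cP_n$ of $I$ (mod $0$) into intervals, and $\theta<1$, with the following properties.
\begin{itemize}
\item[(i)] On each $P\in\cP_n$ the time $\tau_n$ is constant, and $Y_n:P\to V_n$ is a diffeomorphism with
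\[
\big|\log|DY_n(x)/DY_n(x')|\big|\leq C|Y_n(x)-Y_n(x')|/z_n.
\]
The same estimate holds for $F$ on $\Delta_n$.
\item[(ii)] The atoms of $\cP_{n+1}$ in $P$ are the $Y_n$-preimages of the atoms of $\cP_{n+1}$ in $V_n$. They have length at most $\theta|P|$.
\item[(iii)] Two atoms $C_n^0,C_n^1\subset V_n$ of $\cP_{n+1}$ have length $\asymp z_n$, and $\tau_{n+1}$ equals $0$ and $S_n$ on them, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t<S_k$ the interval $f^t(\Delta_k)$ avoids $0$, and its endpoints reach $0$ in fewer than $S_{k+1}$ steps. So it avoids $(-z_k,z_k)$. Consequently an orbit first enters $(-z_n,z_n)$ either at time $\tau_0$ or at the end of a step of $F$. Let $\cP_n$ record the branches of $f$ used up to time $\tau_n$, and the sign at that time. If $k<n$, then $F(\Delta_k)\supset V_n$, so each atom is mapped onto $V_n$.

The non-trivial branches of the first entry to $(-z_0,z_0)$ extend to diffeomorphisms onto $(-1,c_1)$. We claim that each branch ending with a step on $\Delta_k$ extends, up to sign, to a diffeomorphism onto $(-\eta'z_k,\zeta_k)$, for a fixed $\eta'>0$. Indeed, by induction and Proposition~\ref{prop:bounds}(ii), the extension before this step covers $(0,(1+\eta)z_k)$. Part (iii) of that proposition then gives the claim. The Koebe Principle \cite[Section IV.1]{MS} yields (i).

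Each atom of $\cP_{n+1}$ in $V_n$ misses either $V_{n+1}$ or $\Delta_n$, and both have length $\asymp z_n$. This gives (ii). For (iii) take $C_n^0=V_{n+1}$ and $C_n^1=\Delta_n\cap F^{-1}(V_{n+1})$.
\end{proof}

We call the atom of $\cP_{n+1}$ that contains $Y_n(x)$ the \emph{step of $x$ at level $n$}. It determines $\tau_{n+1}(x)-\tau_n(x)$. If an event $E$ depends on $\tau_0$ and the steps at levels below $n$, and $E'$ depends on the steps at levels $\geq n$, then Lemma~\ref{lem:entry}(i) gives
\begin{equation}\label{eq:indep}
\lambda(E\cap E')\asymp\lambda(E)\lambda(E'),
\end{equation}
uniformly in $n$. The same holds for any $\cP_n$-measurable $E$.

\subsection{Positive drift}

We use the notion described in \cite[Section 6]{BJ}. The map $f$ has a \emph{wild attractor with positive drift} if almost every orbit enters the domain $\bigcup_kU_k$ of an induced Markov map $G$ of the following kind. Each $U_k$ is a pair of intervals in $\{z_{k+B}\leq|x|\leq z_{k-1}\}$, and $G|_{U_k}=f^{S_k}$. Write $\chi_i(x)=k$ if $G^i(x)\in U_k$. Then $\chi_i\to\infty$ a.e., and there are $\eta_0>0$ and $k_*$ such that on $\{\chi_i\geq k_*\}$
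\[
\E(\chi_{i+1}-\chi_i\mid\chi_0,\dots,\chi_i)\geq\eta_0,\qquad
\E((\chi_{i+1}-\chi_i)^2\mid\chi_0,\dots,\chi_i)\leq C.
\]
Expectations are taken with respect to Lebesgue measure. Bruin \cite{Br2}, extending \cite{BKNS}, proved that every Fibonacci-like map with bound $B$ and critical order $\ell\geq\ell_0(B)$ has this property. We need two consequences.

\begin{lemma}\label{lem:drift}
{\rm(i)} If $a_k\geq0$ and $\sum_ka_k<\infty$, then $\sum_ia_{\chi_i}<\infty$ a.e.

{\rm(ii)} $\sup_n\lambda(\tau_n>KS_n)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:images} and \eqref{eq:zeta}, $\chi_{i+1}\geq\chi_i-3B$ at high levels. So for small $\beta>0$, the conditional expectation of $e^{-\beta(\chi_{i+1}-\chi_i)}$ is at most some $\theta<1$ on $\{\chi_i\geq k_*\}$. After a visit to $U_k$, the probability of being in $U_k$ again $l$ steps later, without having dropped below $k_*$, is therefore at most $\theta^l$.

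Let $\Omega_j=\{\chi_i\geq k_*\text{ for all }i\geq j\}$ and $N_k=\#\{i\geq j:\chi_i=k\}$. Then $\int_{\Omega_j}N_k\,d\lambda\leq1/(1-\theta)$, and the sets $\Omega_j$ exhaust almost all of the domain. This proves (i). On $\Omega_j$, the time $\tau_n$ is at most the duration of the first $j$ steps plus $\sum_{k\leq n}N_kS_k$. The integral of this sum is at most $CS_n$, which proves (ii).
\end{proof}

\section{Eigenvalues and distal pairs}\label{sec:eigen}

We begin with the general result.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:C}}]
The eigenvalues form the group $\frac1N\Z/\Z$. The level sets $X_j$ of an eigenfunction for $1/N$ are permuted cyclically. By ergodicity, every eigenfunction is constant on each $X_j$.

The theorem of Jones and Lin \cite{JL} says the following. If $P$ is a contraction of a complex Banach space, and $u$ is annihilated by all eigenvectors of $P^*$ with unimodular eigenvalue, then $\frac1T\sum_{t<T}|\varphi(P^tu)|\to0$ for every functional $\varphi$. Applied to the transfer operator on $L^1(X)$, it gives
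\[
\frac1T\sum_{t<T}\Big|\int u\cdot\varphi\circ f^t\,d\lambda\Big|\to0
\]
for bounded $\varphi$ and all $u\in L^1(X_j)$ with zero integral.

Divide $I$ into $R$ equal intervals. Let $K_T(x_1,\dots,x_q)$ be the proportion of times $t<T$ at which all $f^t(x_i)$ lie in the same interval. With normalized measure on $X_j^q$, we get
\[
\int uK_T-\int u\int K_T\to0
\]
for product functions $u$, and hence for all $u\in L^1(X_j^q)$. By H\"older's inequality, $\int K_T\geq R^{1-q}$. Taking for $u$ the indicator of the set where $K_T\to0$, we see that this set is null. So almost every tuple in $X_j^q$ is proximal. Almost no pair in $X^2$ is asymptotic \cite[Theorem C]{BJ}, so almost every pair in $X_j^2$ is Li-Yorke.

Finally let $N=1$, and fix $z\in\A$. For a.e.\ $x\in X^q$, all tuples $(f^{s_1}(x_1),\dots,f^{s_q}(x_q))$ are proximal. Since $\A$ is minimal, each of them accumulates on $(z,\dots,z)$. Taking $s_i=s-a_i$ with $s\geq\max_ia_i$ shows that $x$ accumulates on $(f^{a_1}(z),\dots,f^{a_q}(z))$. These points are dense in $\A^q$.
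\end{proof}

From here until the end of Section~\ref{sec:tuples}, $f$ is as in Theorem~\ref{thm:A}. The first half of the next proof recovers a result of \cite{BKS}.

\begin{proposition}\label{prop:cont}
There is a continuous $h_\rho:\A\to\mathbb C$ with $h_\rho(c_t)=\ee(\rho t)$ for all $t$ if and only if $\rho\in\cE$.
\end{proposition}

\begin{proof}
Let $\rho\in\cE$ and fix $m$. The sets $\Lambda_k$ have bounded gaps. By Lemma~\ref{lem:digits}, if $c_t$ and $c_{t'}$ are close enough, then there is $j$ with $t+j,t'+j\in\Lambda_m$. Then $\|\rho(t-t')\|\leq2\sum_{k\geq m}\|\rho S_k\|$. So $c_t\mapsto\ee(\rho t)$ is uniformly continuous, and it extends to $\A$.

Conversely, if $h_\rho$ exists, then $\|\rho T\|<1/10$ on $\Lambda_m$ for some large $m$. Let $\delta_k\in(-\frac1{10},\frac1{10})$ represent $\rho S_k$ for $k\geq m$. Any sum of distinct $S_k$, $k\geq m$, with indices in one residue class modulo $B$ lies in $\Lambda_m$. Adding terms one at a time, we see that the corresponding sums of $\delta_k$ stay in $(-\frac1{10},\frac1{10})$. Hence $\sum|\delta_k|<\infty$.
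\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}(i)}]
For $\rho\in\cE$, extend $h_\rho$ continuously to $I$. Let $t_i$ be the time at which the $i$-th step of $G$ starts, so that $t_{i+1}=t_i+S_{\chi_i}$. By Lemma~\ref{lem:drift}(i), $\ee(\rho t_i)$ converges for a.e.\ $x$. By \eqref{eq:shadow}, $h_\rho(f^t(x))=\ee(\rho(t-t_i))+o(1)$ for $t_i\leq t\leq t_{i+1}$. Thus
\[
\vartheta_\rho(x)=\lim_{t\to\infty}h_\rho(f^t(x))\,\ee(-\rho t)
\]
exists a.e.\ and has modulus one. It satisfies $\vartheta_\rho\circ f=\ee(\rho)\vartheta_\rho$, and it takes equal values on proximal pairs.

Suppose that proximal pairs have positive measure, and fix a countably infinite subset of $\cE$. By Fubini's Theorem, the corresponding functions $\vartheta_\rho$ are all constant on a subset $W$ of the basin with $\lambda(W)>0$. For $n\neq n'$, one of these $\rho$ has $(n-n')\rho\neq0$, so $f^n(W)\cap f^{n'}(W)=\emptyset$. But a set with disjoint iterates and no asymptotically periodic points is null \cite[Theorem A]{BJ}.
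\end{proof}

Let $\cH$ be the set of $\rho\in\T$ for which $\ee(\rho\tau_n)$ does \emph{not} tend weakly to $0$ in $L^2(I)$. These are the frequencies that typical orbits remember.

\begin{proposition}\label{prop:meas}
The set $\cH$ is countable. If $\rho\in\cH$, then $\sum_k\|\rho S_k\|^2<\infty$. Moreover there are constants $b_n\in\T$ such that $\rho\tau_n-b_n$ converges in measure.
\end{proposition}

\begin{proof}
Let $h\neq0$ be a weak limit of a subsequence of $\ee(\rho\tau_n)$. By the definition of first entry times,
\[
h=\ee(\rho\tau_n)\,h\circ Y_n,\qquad h=\ee(\rho S_n)\,h\circ F\quad\text{on }\Delta_n.
\]
Let $h_n=\E(h\mid\cP_n)$, so that $h_n\to h$ a.e. Apply Lemma~\ref{lem:entry}(i) to the atoms around a typical point $x$ with $h(x)\neq0$. We find constants $\alpha_n$ of modulus $|h(x)|$ with $\av_{V_n}|h-\alpha_n|\to0$. By the same lemma, $h\circ Y_n-\alpha_n\to0$ in $L^1(I)$. So $\alpha_n\ee(\rho\tau_n)\to h$ in measure, which is the last assertion.

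Put $\Delta_n'=\Delta_n\cap F^{-1}(V_n)$ and $\varphi_n=|DF|\,1_{\Delta_n'}-1$ on $V_n$. A change of variables gives $\av_{V_n}\varphi_n=0$ and
\[
(\ee(\rho S_n)-1)\av_{V_n}h=\av_{V_n}(h\varphi_n).
\]
For $P\in\cP_n$, define $g=(\varphi_n\circ Y_n)\,|DY_n|\,|P|/|V_n|$ on $P$. Then $\av_Pg=0$ and $|\av_{V_n}(h\varphi_n)|=|\av_P(hg)|$.

The set $\Delta_n'$ is a union of atoms of $\cP_{n+1}$. So by Lemma~\ref{lem:entry}, $g$ is bounded and oscillates by at most $C\theta^i$ on each atom of $\cP_{n+i}$. Expanding $h$ and $g$ in martingale differences,
\[
|\av_P(hg)|\leq C\sum_{i\geq0}\theta^i\av_P|h_{n+i+1}-h_{n+i}|.
\]
Now average over $P$, and use $|\av_{V_n}h|\to|h(x)|>0$. For large $n$ we get
\[
\|\rho S_n\|\leq C\sum_{i\geq0}\theta^i\|h_{n+i+1}-h_{n+i}\|_{L^2}.
\]
The right-hand side is square-summable in $n$.

Finally, suppose that $\rho\neq\rho'$ both satisfy $\|\rho S_k\|,\|\rho'S_k\|<1/10$ for all $k\geq k_0$. Since $S_{k+1}\leq2S_k$, we must have $\|\rho-\rho'\|\geq1/(5S_{k_0})$. So each $k_0$ accounts for finitely many $\rho$, and $\cH$ is countable.
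\end{proof}

\section{Steering the phase}\label{sec:steering}

This section concerns only the enumeration scale. Fix $\rho\in\T^s$ with $\sum_k\|S_k\rho\|^2<\infty$, and let $\delta_k\in\R^s$ be a shortest representative of $S_k\rho$. For large $k$ we have $\delta_k=\delta_{k-1}+\delta_{Q(k)}$. Define the lift
\[
\psi(t)=\sum_i\langle t\rangle_i\delta_i\in\R^s
\]
of $t\rho$, and put $m_j=\av_{[0,S_j)}\psi$. All intervals in this section consist of integers.

If $[T,T+S_j)$ is a tile, then $\psi(T+u)=\psi(T)+\psi(u)$ for $u<S_j$, by \eqref{eq:add}. At high levels also $\psi(T+S_j)=\psi(T)+\delta_j$, because each carry replaces some $S_{k-1}+S_{Q(k)}$ by $S_k$.

\begin{lemma}\label{lem:osc}
For every $K$ there is a square-summable sequence $(\omega_k)$ with the following property. If $W\subset[0,\infty)$ is an interval with $S_k/K\leq|W|\leq KS_k$, and $t\geq0$ is within distance $KS_k$ of $W$, then
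\[
|\av_W\psi-\psi([t]_k)-m_k|\leq\omega_k.
\]
\end{lemma}

\begin{proof}
With $p_j=S_{Q(j)}/S_j\leq\frac12$ we have
\[
m_j=(1-p_j)m_{j-1}+p_j(m_{Q(j)}+\delta_{j-1}).
\]
Let $o_j$ be the diameter of $\{m_{j-B},\dots,m_j\}$. Up to an error $\sum_{l=j}^{j+B}|\delta_l|$, each of $m_{j+1},\dots,m_{j+B+1}$ is a convex combination of $m_{j-B},\dots,m_j$ with weight at least $2^{-B-1}$ on $m_j$. Hence
\[
o_{j+B+1}\leq(1-2^{-B-1})o_j+2\sum_{l=j}^{j+B}|\delta_l|,
\]
and $(o_j)$ is square-summable.

Decompose $W$ into maximal tiles of level at most $k$. Each level occurs a bounded number of times. On a tile $[T,T+S_j)$ of level $i$, the average of $\psi$ is $\psi(T)+m_j$. This differs from $\psi([t]_k)+m_k$ by at most $C\sum_{l=i-B}^k(|\delta_l|+o_l)$, and the tile has relative length at most $CS_i/S_k$. So we can take
\[
\omega_k=C\sum_{l\leq k}\frac{S_l}{S_k}(|\delta_l|+o_l),
\]
which is square-summable by \eqref{eq:growth}.
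\end{proof}

Put $L=6B$, and call a set \emph{$L$-separated} if its elements are at least $L$ apart. The directions in which we can steer are
\[
\nu_k=S_k\Big(\frac{\delta_j}{S_j}-\frac{\delta_{j-1}}{S_{j-1}}\Big),\qquad\text{where }j=k+2B+2.
\]
They are square-summable. Telescoping gives $\delta_{j-1}/S_{j-1}=-\sum_{i\geq k}\nu_i/S_i$. So for $u\in\Z^s$, \eqref{eq:growth} shows that
\begin{equation}\label{eq:div}
\sum_k|u\cdot\nu_k|<\infty\quad\Longrightarrow\quad u\cdot\rho\in\cE.
\end{equation}

\begin{proposition}\label{prop:steer}
Let $q\geq1$ and $p,K,\eps>0$. Put $c=2^{-L-3}p$. There is $K'=K'(K,B)$ such that the following holds for all sufficiently large $k_1$ and all $n\geq k_1$.

Let $J_1,\dots,J_q\subset[k_1,n]$ be disjoint sets with $L$-separated union $J$. Let $\xi_k\in\{0,1\}$, $k\in J$, be random variables such that the $q$ families $(\xi_k)_{k\in J_i}$ are independent. Assume that each $\xi_k$ takes either value with probability at least $p$, given all $\xi_{k'}$ with $k'>k$. Let
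\[
D_i=a_i+\sum_{k\in J_i}\xi_kS_k,\qquad v_i=\sum_{k\in J_i}\lambda_k\nu_k,
\]
with fixed integers $|a_i|\leq KS_n$ and fixed reals $|\lambda_k|\leq c$.

Then with probability at least $1-\eps$ there is an integer $t$ such that, for all $i$, $0\leq t+D_i\leq K'S_n$ and $T_i=[t+D_i]_{k_1}$ satisfies
\[
|\psi(T_i)-\psi(T_1)-(v_i-v_1)|\leq\eps.
\]
\end{proposition}

\begin{proof}
Put $X(t)=(\psi(t+D_1),\dots,\psi(t+D_q))\in\R^{sq}$. We reveal the $\xi_k$ in decreasing order of $k$, and meanwhile shrink a window $W$.

At level $k$, the $\xi_{k'}$ with $k'>k$ have been revealed, and $S_{k+L}\leq|W|\leq2S_{k+L}$. Let $M$ be the conditional expectation of $\av_WX$ given what has been revealed. We start at level $n$ with $W=\lceil KS_n\rceil+[0,S_{n+L})$, and call the initial value $M_0$. Define the error $u=(u_1,\dots,u_q)$ by
\[
u_i=(M-M_0)_i-\sum_{k'\in J_i,\ k'>k}\lambda_{k'}\nu_{k'}.
\]
It is zero at the start. We use Lemma~\ref{lem:osc} with a constant large in terms of $K$ and $L$.

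{\bf Levels $k\notin J$.} Cut $W$ into intervals of admissible length for level $k-1$. Keep the one that minimizes the scalar product of $u$ with the new value $M'$. Since $M$ is an average of the candidates, $u\cdot(M'-M)\leq0$.

{\bf Levels $k\in J_i$.} Write $D_i=D_i^++\xi$, where
\[
\xi=\sum_{k'\in J_i,\ k'\leq k}\xi_{k'}S_{k'}
\]
is the unrevealed part. By \eqref{eq:growth}, $0\leq\xi-\xi_kS_k\leq S_k/2$.

Let $j=k+2B+2$. Since $|W|\geq2S_{j+B+1}$, there is $T\in\Lambda_{j+B+1}$ such that the two intervals
\[
W_l=T-D_i^++[0,S_l),\qquad l=j-1,\ j,
\]
lie in $W$ with margins of length at least $S_k$. Cut $W$ into pieces with lengths in $[S_k,2S_k]$, in such a way that both $W_l$ are unions of pieces. Now reveal $\xi_k$, keep the piece that minimizes $u\cdot M'$, and pass to level $k-L$.

To estimate the gain, note that $\psi(T+S_l+t)=\psi(T+t)+\delta_l$ for $0\leq t<2S_k$, by \eqref{eq:add}. Therefore
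\[
\sum_{t=0}^{S_l-1}\big(\psi(T+t+\xi)-\psi(T+t)\big)
=\sum_{t=0}^{\xi-1}\big(\psi(T+S_l+t)-\psi(T+t)\big)=\xi\delta_l.
\]
So the $i$-th component of $\av_{W_j}X-\av_{W_{j-1}}X$ is a known vector plus $(\xi/S_k)\nu_k$. The other components are independent of $\xi_k$.

The conditional expectations of $\xi/S_k$ given $\xi_k=1$ and given $\xi_k=0$ differ by at least $1/2$. Hence, for one of the two values of $\xi_k$, the conditional averages of $u\cdot X$ over $W_j$ and $W_{j-1}$ differ by at least $|u_i\cdot\nu_k|/4$.

Each piece has relative length at least $2^{-L-1}$. So for that value of $\xi_k$, the best piece lies below the average over $W$ by at least $2^{-L-3}|u_i\cdot\nu_k|$. For the other value it is not above the average. Thus, conditionally on the past,
\[
\E\big(u\cdot(M'-M)\big)\leq-c\,|u_i\cdot\nu_k|\leq\lambda_k\,u_i\cdot\nu_k.
\]

{\bf Conclusion.} In both cases the new error $u'$ satisfies $\E(u\cdot(u'-u))\leq0$. By Lemma~\ref{lem:osc}, $|u'-u|\leq C(\omega_k+|\nu_k|)$. We stop on reaching a level below $k_1$. Then all $\xi_k$ are known, and
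\[
\E|u|^2\leq C\sum_{k\geq k_1}(\omega_k+|\nu_k|)^2,
\]
which tends to $0$ as $k_1\to\infty$.

Take any $t$ in the final window. By Lemma~\ref{lem:osc}, the $i$-th component of the final $M$ is within $\omega_{k_1}$ of $\psi(T_i)+m_{k_1}$. By the same lemma, the components of $M_0$ differ from each other by at most $2\omega_n$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Typical tuples}\label{sec:tuples}

Throughout this section $\cE=\frac1N\Z/\Z$. The next proposition gives a lower bound for the probability of simultaneous returns that does not depend on the past of the orbits.

\begin{proposition}\label{prop:main}
For $q\geq2$ and large $m$ there is $\pi_m>0$ with the following property. Let $P_1,\dots,P_q$ be atoms of some $\cP_{n_0}$, and choose $x\in P_1\times\dots\times P_q$ uniformly. Suppose that for all large $k$, the times $\tau_k(x_i)$ are congruent modulo $N$ with probability at least $1/2$.

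Then, with probability at least $\pi_m$, there are infinitely many $t$ with $\max_i|f^t(x_i)|\leq Cz_m$. Here $C$ does not depend on $m$.
\end{proposition}

\begin{proof}
Put $\alpha=S_m^{-q}$ and $\eps=\alpha/(1000q)$. We use levels $n_0<k_0<k_1<n$.

By Lemma~\ref{lem:drift}(ii) and \eqref{eq:indep}, we can fix $K$, independently of the $P_i$, such that for all large $k$ the event $\max_i\tau_k(x_i)>(K-2)S_k$ has probability below $\alpha/10$. This holds both on $\prod_iP_i$ and on $I^q$.

By Lemma~\ref{lem:LR} and \eqref{eq:growth}, we can fix the difference $k_1-k_0$, depending only on $K$ and $B$, such that:
\begin{equation}\label{eq:room}
\begin{array}{c}
\text{every subset of $\Lambda_m$ of diameter at most $(K+1)S_{k_0}$}\\
\text{has a translate in $\Lambda_m\cap[0,S_{k_1-B})$.}
\end{array}
\end{equation}
We take $k_0$ large, and then $n$ large.

{\bf Step 1: The levels below $k_0$.}\\
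Let $\varrho$ be a shift-invariant probability measure on $\{0,1\}^\Z$ that is a limit of empirical measures of the sequence $1_{\Lambda_m}$. Let $U$ be the Koopman operator of the shift, $\varphi$ the zeroth coordinate, and $\sigma$ the spectral measure of $\varphi$. Then $\int\varphi\,d\varrho\geq1/S_m$ and $\sigma(\T)\leq1$.

For $b\in\Z^q$ put $\Gamma(b)=\int\prod_iU^{b_i}\varphi\,d\varrho\in[0,1]$. If $\Gamma(b)>0$, then $\Lambda_m$ contains a translate of $\{b_1,\dots,b_q\}$. For $r\in\Z^q$ put
\[
R(r)=\E\,\Gamma\big(r_1-\tau_{k_0}(x_1),\dots,r_q-\tau_{k_0}(x_q)\big)=\int\prod_iU^{r_i}\varphi_i\,d\varrho,
\]
where $\varphi_i=\av_{P_i}U^{-\tau_{k_0}}\varphi$ takes values in $[0,1]$. The function $R$ is unchanged when the same integer is added to all $r_i$.

Let $\bar\varphi$ be the projection of $\varphi$ onto the $U^N$-invariant functions. By the mean ergodic theorem, the mean of $R$ over $(N\Z)^q$ is at least $\frac12\int\bar\varphi^q\,d\varrho\geq\alpha/2$. Choose $r^*\in(N\Z)^q$ with $R(r^*)>0.4\alpha$.

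Since $\cH$ is countable, we can choose $\rho=(\rho_1,\dots,\rho_s)\in\cH^s$, independently of $k_0$, with $\sigma(\cH\setminus\{\rho_1,\dots,\rho_s\})<\eps^2$. The spectral measure of $\varphi_i$ is $|\av_{P_i}\ee(\theta\tau_{k_0})|^2\,d\sigma(\theta)$. By the definition of $\cH$ and dominated convergence, it gives mass less than $\eps^2$ to $\T\setminus\cH$ if $k_0$ is large. Consequently
\[
\|(l-l')\rho\|\leq10\eps\quad\Longrightarrow\quad\|U^l\varphi_i-U^{l'}\varphi_i\|_{L^2}\leq70\eps.
\]
Call $r\in\Z^q$ \emph{favorable} if
\[
\|(r_i-r_1)\rho-(r_i^*-r_1^*)\rho\|\leq10\eps\qquad\text{for all }i.
\]
For favorable $r$ we obtain $R(r)\geq R(r^*)-70q\eps>0.3\alpha$.

Suppose also that $0\leq r_i<S_{k_0}$ for all $i$. By \eqref{eq:room} and the choice of $K$, the following event then has probability at least $\alpha/5$:
\begin{equation}\label{eq:low}
\begin{array}{c}
\text{there is $t'\in\Z$ such that, for all $i$,}\\
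t_i:=t'+r_i-\tau_{k_0}(x_i)\in\Lambda_m\cap[0,S_{k_1-B}).
\end{array}
\end{equation}

{\bf Step 2: The levels from $k_1$ to $n$.}\\
In this step $x$ is uniform in $I^q$, and only its steps at levels in $[k_1,n)$ matter. By Proposition~\ref{prop:meas}, Section~\ref{sec:steering} applies to $\rho$.

Using \eqref{eq:div}, choose disjoint sets $\cK_1,\dots,\cK_q$ with $L$-separated union such that
\[
\sum_{k\in\cK_i}|u\cdot\nu_k|=\infty\qquad\text{for all $i$ and all $u\in\Z^s$ with $u\cdot\rho\notin\cE$.}
\]
To do so, run through the pairs $(u,i)$ infinitely often. Each time, add to $\cK_i$ a finite stretch of a residue class modulo $L$ on which the sum exceeds $1$.

Let $J_i^\infty$ be the set of $k\in\cK_i$, $k\geq k_1$, at which the step of $x_i$ is $C_k^0$ or $C_k^1$. Put $J_i=J_i^\infty\cap[k_1,n)$. Set $\xi_k=1$ for the step $C_k^0$ and $\xi_k=0$ for the step $C_k^1$. Then
\[
D_i:=\tau_{k_1}(x_i)-\tau_n(x_i)=a_i+\sum_{k\in J_i}\xi_kS_k,
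\]
where $a_i$ is determined by $J_i$ and the remaining steps, and $|a_i|\leq\tau_n(x_i)+2S_n$.

Condition on the sets $J_i$ and the remaining steps. By \eqref{eq:indep} and Lemma~\ref{lem:entry}(iii), changing one $\xi_k$ changes the probability of a configuration by a bounded factor. So the $\xi_k$ satisfy the hypotheses of Proposition~\ref{prop:steer}, with some $p>0$ depending only on $f$.

Given the earlier steps, each $k\in\cK_i$ with $k\geq k_1$ belongs to $J_i^\infty$ with probability bounded below. By the conditional Borel-Cantelli Lemma, the divergent sums above remain divergent over $J_i^\infty$, almost surely.

Consider the convex set of finite sums $\sum_{k\in J_i^\infty}\lambda_k\nu_k$ with $|\lambda_k|\leq c$. Its support function is $u\mapsto c\sum_{k\in J_i^\infty}|u\cdot\nu_k|$. Its closure therefore contains $Z^\perp$, where $Z\subset\R^s$ is the subspace on which this function is finite. The image of $Z^\perp$ in $\T^s$ is dense in the annihilator of $Z\cap\Z^s$. Every $u\in Z\cap\Z^s$ has $u\cdot\rho\in\cE$, so this annihilator contains $-r_i^*\rho$.

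Thus, if $n$ is large, then with probability at least $0.9$ there are vectors
\[
v_i=\sum_{k\in J_i}\lambda_k\nu_k,\quad|\lambda_k|\leq c,\qquad\text{with }\|v_i+r_i^*\rho\|\leq\eps\text{ for all }i.
\]
With probability at least $0.9$, all $|a_i|\leq KS_n$. By the last assertion of Proposition~\ref{prop:meas}, with probability at least $0.9$ all $\|(D_i-D_1)\rho\|\leq\eps$.

Now apply Proposition~\ref{prop:steer}. On an event $\Omega$ of probability at least $1/2$ we obtain an integer $t$ and decompositions
\[
t+D_i=T_i+r_i',\qquad T_i\in\Lambda_{k_1},\quad T_i\leq K'S_n,\quad0\leq r_i'<S_{k_1},
\]
such that $\|(r_i'-r_1')\rho-(r_i^*-r_1^*)\rho\|\leq4\eps$ for all $i$.

{\bf Step 3: Joining the pieces.}\\
Fix steps at the levels in $[k_1,n)$ for which $\Omega$ occurs. Put $r_i=r_i'-[r_i']_{k_0}$, so that $0\leq r_i<S_{k_0}$. The difference $k_1-k_0$ is fixed and $\delta_k\to0$, so $r$ is favorable when $k_0$ is large. We impose three further conditions.
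\begin{itemize}
\item The steps below level $k_0$ satisfy \eqref{eq:low}.
\item At each level $k\in[k_0,k_1)$, the step of $x_i$ is $C_k^{\langle r_i'\rangle_k}$. Hence $\tau_{k_1}(x_i)-\tau_{k_0}(x_i)=[r_i']_{k_0}$.
\item $Y_n(x_i)\in V_{n+L'}$ for all $i$. Here $L'$ is a constant with $S_{n+L'}\geq(K'+1)S_n$.
\end{itemize}
The first condition has probability at least $\alpha/5$. The other two have probability bounded below in terms of $k_1-k_0$ and $L'$. Apply \eqref{eq:indep} at the three levels $k_0,k_1,n$, and sum over $\Omega$. We find that $\Omega$ and these conditions hold together with probability at least some $\pi_m>0$. This number does not depend on the $P_i$, on $k_0$, or on $n$.

When they hold,
\[
\tau_n(x_i)+T_i+t_i=\big(\tau_{k_0}(x_i)+[r_i']_{k_0}-D_i\big)+(t+D_i-r_i')+t_i=t+t'
\]
for every $i$. By \eqref{eq:add}, $T_i+t_i\in\Lambda_m$, so $|c_{T_i+t_i}|\leq Cz_m$ by Lemma~\ref{lem:digits}. By \eqref{eq:shadow}, $f^{t+t'}(x_i)$ is within $z_m$ of $c_{T_i+t_i}$ if $n$ is large.

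So for every large $n$, with probability at least $\pi_m$ there is a simultaneous return at a time $\geq\tau_n(x_1)$. Since $\tau_n\to\infty$ a.e., the proposition follows from Fatou's Lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}(ii)}]
The description of the eigenvalues is Proposition~\ref{prop:cont}. Let $\A_j=\{h_{1/N}=\ee(j/N)\}$, which is the closure of $\{c_t:t\equiv j\}$. These sets are compact, disjoint and cyclically permuted. By uniform continuity, every point of the basin lies in exactly one $\B_j$. For a.e.\ $x\in\B_j$ we have $\tau_k(x)\equiv-j\pmod N$ for all large $k$, because $0\in\A_0$.

Let $E$ be the set of tuples in $\B_j^q$ that visit $[-Cz_m,Cz_m]^q$ only finitely often. Suppose that $\lambda_q(E)>0$. Then $E$ has density greater than $\max\{2/3,1-\pi_m\}$ in a product of atoms of some $\cP_{n_0}$. This product satisfies the hypothesis of Proposition~\ref{prop:main} and contradicts its conclusion. Letting $m\to\infty$, we see that almost every tuple within one class accumulates on $(0,\dots,0)$.

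Now take a typical $x\in\B_{j_1}\times\dots\times\B_{j_q}$. Let $a_i\geq0$ be integers such that $a_i-j_i\bmod N$ does not depend on $i$, and put $a=\max_ia_i$. The points $f^{a-a_i}(x_i)$ lie in one class, so their orbits simultaneously approach $0$. Applying $f^{a_i}$ in the $i$-th coordinate shows that $x$ accumulates on $(c_{a_1},\dots,c_{a_q})$. These points are dense in $\bigcup_t\prod_i\A_{j_i+t}$. The opposite inclusion holds by the definition of the classes.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:d}}]
Let $P(x)=x^d-x^{d-1}-1$. For $d\leq4$ its leading root is an irrational Pisot number. It belongs to $\cE$, so $\cE$ is infinite.

Let $d\geq5$ and $\rho\in\cE$, represented by a real number. The integers $p_k$ nearest to $\rho S_k$ eventually satisfy the same recursion as $S_k$. The roots $\beta$ of $P$ are simple, so for large $k$
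\[
S_k=\sum_\beta s(\beta)\beta^k,\qquad p_k=\sum_\beta p(\beta)\beta^k,
\]
with $s,p\in\Q[x]$. No $s(\beta)$ vanishes, because the generating function $(1+x+\dots+x^{d-1})/(1-x-x^d)$ of $(S_k)$ is in lowest terms. Since $\rho S_k-p_k\to0$, we get $\rho=p(\beta)/s(\beta)$ for every root with $|\beta|\geq1$.

If $d\equiv5\pmod6$, then $\beta=e^{i\pi/3}$ is a root, so $\rho\in\Q(\beta)\cap\R=\Q$. Otherwise $P$ is irreducible \cite{Se}, and its Galois group is the full symmetric group \cite{Os}. Its leading root is smaller than that of $x^3-x-1$, which is the least Pisot number \cite{Si}. So $P$ has two roots of modulus at least one. By double transitivity, $p/s$ takes the value $\rho$ at all roots, and again $\rho\in\Q$.

The denominator of $\rho$ divides $S_k$ for all large $k$. Running the recursion backwards, it divides $S_0=1$. Hence $\cE=\{0\}$.
\end{proof}

The idea of balancing two commuting matrices in the next proof is taken from the example of a non-continuous eigenvalue in \cite{BDM}.

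\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
{\bf Step 1: The kneading map.}\\
We define $Q$ in blocks, starting with $k=1$ and $(S_0,S_1)=(1,2)$. Suppose that $Q$ is defined up to $k$, and write $(u,v)=(S_{k-1},S_k)$.

A \emph{short block} sets $Q(k+1)=k-1$. It replaces $(u,v)$ by $M(u,v)=(v,u+v)$. A \emph{long block} sets
\[
Q(k+i)=\begin{cases}
k-1&\text{if }1\leq i\leq6,\\
k&\text{if }7\leq i\leq17,\\
k+1&\text{if }i=18,\\
k+12&\text{if }i=19.
\end{cases}
\]
Then $S_{k+12}=6u+7v$ and $S_{k+17}=6u+12v$, and the new pair is
\[
(S_{k+18},S_{k+19})=(7u+13v,\,13u+20v)=(7+13M)(u,v).
\]
Any sequence of blocks gives a non-decreasing $Q$ with $2\leq k-Q(k)\leq17$ for $k\geq2$. Such a map is admissible and non-renormalizable \cite{Br1}. It is therefore realized by a polynomial $a-(1+a)x^\ell$ for every even $\ell$. We take $\ell\geq\max\{\ell_0(17),35\}$.

Let $\gamma$ be the golden mean, and let $y_n=\gamma u-v$ at the start of the $n$-th block. A short block multiplies $y_n$ by $-1/\gamma$. A long block multiplies it by $7-13/\gamma=-1.034\ldots$. Use a short block if $|y_n|>1/n$, and a long block otherwise. Then $|y_n|\asymp1/n$.

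Modulo one, $\gamma u\equiv y_n$ and $\gamma v\equiv-y_n/\gamma$. Hence $\|\gamma S_k\|=O(1/k)$, and $\sum_k\|\gamma S_k\|^2<\infty$.

{\bf Step 2: $\cE$ is trivial.}\\
The two matrices have determinants $-1$ and $-29$. Modulo $29$ they multiply $u+6v$ by $6$ and by $27$, and initially $u+6v=13$. So $u$ and $v$ are always coprime.

Let $\rho\in\cE$. The shortest representative of $\rho(u,v)$ in $\R^2$ eventually evolves by the same matrices. It tends to zero, so it lies in the contracting eigenspace of $M$. Its length is then a constant multiple of $|y_n|$. Since $\sum|y_n|=\infty$, the constant is zero. Thus $\rho u=\rho v=0$ in $\T$, and $\rho=0$. By Theorem~\ref{thm:A}, almost every pair is Li-Yorke.

{\bf Step 3: $\gamma$ is a measurable eigenvalue.}\\
We use Section~\ref{sec:steering} with $\rho=\gamma$. Let $t$ be uniform in $[0,S_n)$. The averages of $\psi$ over the tiles of levels $n,n-1,\dots$ containing $t$ form a martingale. By Lemma~\ref{lem:osc} its increments are square-summable. So $\psi([t]_k)+m_k-m_n$ tends to $0$ in $L^2$ as $k\to\infty$, uniformly in $n>k$.

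By Lemma~\ref{lem:digits} there is $k'$ such that for every $k$ there is a continuous $\varphi:I\to[0,1]$ with $\varphi(c_t)=1$ for $t\in\Lambda_k$ and $\varphi(c_t)=0$ for $t\notin\Lambda_{k-k'}$. The sum of $\varphi(c_t)$ over a tile of level $k$ lies between $1$ and $2^{k'}$. If $\varphi(c_t)\neq0$, then $\psi(t)-\psi([t]_k)=O(1/k)$.

Fix $k$ large. For every $n>k$, on all but a small proportion of the tiles of level $k$ in $[0,S_n)$, the non-zero terms $\varphi(c_t)\ee(-\gamma t)$ have nearly the same argument. Therefore
\begin{equation}\label{eq:ww}
\liminf_{n\to\infty}\frac1{S_n}\Big|\sum_{t<S_n}\varphi(c_t)\,\ee(-\gamma t)\Big|>0.
\end{equation}
The attractor carries a unique invariant probability measure $\mu$ \cite[Theorem 4]{BSS}. So for every $R$, the left-hand side of \eqref{eq:ww} is at most
\[
\int\Big|\frac1R\sum_{j<R}\ee(-\gamma j)\,\varphi\circ f^j\Big|\,d\mu.
\]
If $\gamma$ were not an eigenvalue of $\mu$, this would tend to $0$ as $R\to\infty$, by the mean ergodic theorem. Hence $\gamma$ is an eigenvalue.
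\end{proof}

\section{Appendix}\label{sec:appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:bounds}}]
All indices are large. Put $g_k=f^{S_k-1}\circ\phi$, so that $g_k(x^\ell)=f^{S_k}(x)$ for $x\geq0$. This map has non-positive Schwarzian derivative. We normalize its sign so that $g_k(0)=\zeta_k$. By \eqref{eq:zeta} and the monotonicity of $Q$, $\zeta_{Q(k)}>\zeta_k$.

{\bf Step 1: An extension.}\\
We claim that $g_k$ maps some interval $(-w_k,z_{k-1}^\ell)$ diffeomorphically onto $(-\zeta_{Q(k)},\zeta_{Q^2(k)})$. Let $(-w_k,0]$ be the maximal interval on the left of $0$ on which $g_k$ is a diffeomorphism, and put $j=Q(k+1)$. Then $g_{k+1}=\pm f^{S_j}\circ g_k$ and $z_j<\zeta_k<z_{j-1}$.

If $g_k(-w_k)\geq z_{j-1}$, then $g_{k+1}(-w_{k+1})=\zeta_{Q(j)}=\zeta_{Q^2(k+1)}$, by \eqref{eq:images}. Otherwise $w_{k+1}=w_k$. The second case cannot hold for all large $k$, since there are no wandering intervals or periodic attractors. Once the first case occurs, it persists, because
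\[
\zeta_{Q^2(k)}>z_{Q^2(k)-1}>z_{Q(k+1)-1}.
\]
This proves the claim.

{\bf Step 2: Koebe space.}\\
Put $\eps_k=1-z_k/z_{k-1}$, $\beta_k=1-\zeta_k/\zeta_{Q^2(k)}$ and $\cI(k)=[Q^2(k),Q(k+1)-1]$. By \eqref{eq:zeta},
\begin{equation}\label{eq:a0}
\eps_i\leq\beta_k\qquad\text{for }i\in\cI(k).
\end{equation}
Let $J\subset T$ be intervals, and let $J_-,J_+$ be the components of $T\setminus J$. The map $g_k$ does not decrease the cross-ratio $|J||T|/(|J_-||J_+|)$. Equivalently, it does not increase $|J_-||J_+|/(|J_-\cup J||J\cup J_+|)$.

The second form, with $J=(0,z_k^\ell)$ and $T=(-w_k,z_{k-1}^\ell)$, gives
\begin{equation}\label{eq:a1}
\frac{\beta_k}2\leq\beta_k\frac{\zeta_{Q(k)}}{\zeta_{Q(k)}+\zeta_k}\leq1-\Big(\frac{z_k}{z_{k-1}}\Big)^\ell\leq\ell\eps_k.
\end{equation}
The first form, with $J=(0,z_{k+1}^\ell)$ and $T=(-w_k,z_k^\ell)$, gives
\begin{equation}\label{eq:a2}
\beta_k\leq\Big(\Big(\frac{z_k}{z_{k+1}}\Big)^\ell-1\Big)\Big(\frac{z_{Q(k+1)-1}}{z_{Q(k+1)}}-1\Big).
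\end{equation}
Suppose that $\eps_k$ is small. We have $Q^2(k)\in\cI(k)$, $Q(k)-1\in\cI(k)$ and $Q^3(k)\in\cI(Q(k)-1)$. By \eqref{eq:a0} and \eqref{eq:a1}, both $\eps_{Q^2(k)}$ and $\eps_{Q^3(k)}$ are at most $4\ell^2\eps_k$.

Apply \eqref{eq:a0} and \eqref{eq:a2} at the index $Q^2(k)-1$. We obtain $i$ with $k-4B-1\leq i<k$ and $\eps_i\leq C\eps_k^2<\eps_k$. Repeating this argument leads to an index in a fixed finite set, at which the value is still smaller than $\eps_k$. This is impossible if $\eps_k$ is small enough. Hence $\eps_k\geq\eps_*$ and $\beta_k\geq\eps_*$ for some $\eps_*>0$. This is the upper bound in (i).

{\bf Step 3: Bounded geometry.}\\
By the Koebe Principle, $g_k$ has uniformly bounded distortion on
\[
H_k=g_k^{-1}\big([-(1-\eps_*/2)\zeta_{Q(k)},\,\zeta_k]\big).
\]
With $j=Q(k+1)$, this gives $(z_{k+1}/z_k)^\ell\asymp(\zeta_k-z_j)/\zeta_k$.

Next, $g_j(\zeta_k^\ell)=-\zeta_{k+1}$. Since $\beta_{k+1}\geq\eps_*$, we have $\zeta_{k+1}\leq(1-\eps_*)\zeta_{Q(j)}$, so $\zeta_k^\ell\in H_j$. Therefore $(\zeta_k/z_j)^\ell-1\asymp\zeta_{k+1}/\zeta_j$. This last ratio is at most $1$ by \eqref{eq:zeta}. Combining these estimates,
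\begin{equation}\label{eq:a3}
\Big(\frac{z_{k+1}}{z_k}\Big)^\ell\asymp\frac{\zeta_k-z_j}{\zeta_k}\asymp\frac{\zeta_{k+1}}{\zeta_j}\geq\frac{z_k}{z_{k-2B}}.
\end{equation}
If $z_{k+1}/z_k$ is smaller than all earlier ratios, then \eqref{eq:a3} bounds $(z_{k+1}/z_k)^{\ell-2B}$ from below. As $\ell>2B$, this proves the lower bound in (i).

Now all $z_i$ and $\zeta_i$ with $|i-k|$ bounded are comparable. So \eqref{eq:a3} gives the first inequality of (ii). The part of $H_j$ beyond $\zeta_k^\ell$ has an image of length at least $\eps_*\zeta_{Q(j)}/2$, so its length is $\asymp z_j^\ell$. Since $H_j\subset[0,z_{j-1}^\ell)$, this gives the second inequality of (ii). In the same way $H_k$ extends beyond $z_k^\ell$ by a length $\asymp z_k^\ell$. Bounded distortion on $H_k$ then gives (iii).
\end{proof}

\end{document}
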